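# A short proof that the escaping endpoints do not form Erdős space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipham proved that if $a$ lies in the Fatou set of $e^z+a$, then the set of escaping endpoints is not a countable union of nowhere dense C-sets. In particular it is not homeomorphic to Erdős space. We give a short elementary proof by constructing a point outside any such union. The only result used without proof is Rempe's model of the escaping set, from which the original proof also starts.

## 1. Introduction

Let $f_a(z)=e^z+a$, with Fatou set $F(f_a)$, Julia set $J(f_a)$ and escaping set $I(f_a)=\{z:f_a^n(z)\to\infty\}$. An *escaping endpoint* is a point that is an end of some arc in $I(f_a)$ and an interior point of no such arc. Write $\dot E(f_a)$ for the set of these points. A *C-set* in a space is an intersection of clopen subsets.

**Theorem 1** (Lipham [6, Theorem 1.1 and Remark 6.2]). *Let $a\in F(f_a)$. Every countable union of nowhere dense C-sets in $\dot E(f_a)$ has non-empty, dense complement. In particular, $\dot E(f_a)$ is not such a union.*

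Erdős space $\mathfrak E=\ell^2\cap\mathbb Q^{\omega}$ is the union of the nowhere dense C-sets $\{x:x_0=q\}$, $q\in\mathbb Q$. Hence $\dot E(f_a)$ is not homeomorphic to $\mathfrak E$.

**Previous work.** The only earlier proof of Theorem 1 that I know is Lipham's. It embeds Rempe's model [7] in the plane and builds infinitely many generations of rectangles. From a limit of curves running around these rectangles, it extracts a Jordan curve that avoids the non-escaping endpoints. It then applies Baire's theorem on this curve, followed by a planar separation argument. That last part relies on two further theorems:

- the connectedness of $\dot E(f_a)\cup\{\infty\}$, proved by Alhabib and Rempe-Gillen [1] using the theory of the Lelek fan;
- a theorem of Dijkstra and Lipham [3] on removing $\sigma$-compact sets from almost zero-dimensional spaces.

**What is new.** The proof below needs neither of these theorems, no Baire theorem, and no planar topology. It consists of one elementary inequality and two short inductions. The first induction is Erdős's argument of 1940 [4], transplanted to the model. The second is the new step: we fix in advance the height of the point we want, and approach that height slowly from below while avoiding one C-set at each stage. The slow approach forces the limit to escape. This also gives a sharper conclusion, since the height of the point can be prescribed exactly (Theorem 3).

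Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem 1, uses the same inequality to recover the results of [6] on Jordan curves and path-connectedness.

## 2. The model

Let $\Sigma$ be the space of *addresses*, that is, integer sequences $s=s_0s_1s_2\dots$, with the product topology. Let $\sigma$ be the shift, and put $\varphi(t)=e^t-1$. For $(t,s)\in\mathbb R\times\Sigma$ define
$$T_0(t,s)=t,\qquad T_n(t,s)=\varphi\bigl(T_{n-1}(t,s)\bigr)-2\pi|s_n|\quad(n\ge1).$$
Each $T_n$ is continuous and increasing in $t$. It depends on $s$ only through $|s_1|,\dots,|s_n|$, and is decreasing in each of these. Put
$$J=\{(t,s):T_n(t,s)\ge0\text{ for all }n\ge 0\},\qquad I=\{(t,s)\in J:T_n(t,s)\to\infty\}.$$

**Model theorem** (Rempe [7, Theorems 1.2 and 9.1]). *If $a\in F(f_a)$, then $I(f_a)$ is homeomorphic to $I$.*

We index addresses as in [1, §3]. The hypothesis means that $f_a$ has an attracting or parabolic cycle [5, §2]. For full details in the parabolic case, see [2].

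The set $J$ is closed. By monotonicity it has the form $\{(t,s):t\ge h(s)\}$, where $h(s)\in[0,\infty]$. We call $h(s)$ the *height* of $s$. It does not depend on $s_0$. Let
$$X=\{s\in\Sigma:\ h(s)<\infty\text{ and }(h(s),s)\in I\},$$
topologised as a subspace of $I$ through $s\mapsto(h(s),s)$. Thus **convergence in $X$ means entrywise convergence together with convergence of heights**.

We record some basic facts (compare [7, §3] and [1, §3]). A point $(t,s)$ lies in $J$ exactly when $\varphi(t)-2\pi|s_1|\ge h(\sigma s)$. So $h(s)$ and $h(\sigma s)$ are both finite or both infinite. When they are finite,
$$\varphi(h(s))-2\pi|s_1|=h(\sigma s),\qquad\text{and hence}\qquad T_n(h(s),s)=h(\sigma^ns).\tag{1}$$
Therefore $s\in X$ if and only if the numbers $h(\sigma^ns)$ are finite and tend to $\infty$. This has three consequences.

**(a)** Changing one entry of a member of $X$ gives a member of $X$.

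**(b)** If $|r_n|\ge|s_n|$ for all $n$, then $h(\sigma^nr)\ge h(\sigma^ns)$ for all $n\ge0$, by monotonicity. So if also $s\in X$ and $h(r)<\infty$, then $r\in X$.

**(c)** $X$ is non-empty. Indeed, for $s_n=n$, induction gives $T_n(3,s)\ge n+3$, so $h(s)\le3$. Also $\varphi(h(\sigma^ns))\ge2\pi(n+1)$ by (1).

The one estimate we need is that, for $h(s)<\infty$ and $\delta\ge0$,
$$T_n\bigl(h(s)+\delta,\,s\bigr)\ \ge\ h(\sigma^ns)+\delta+\tfrac12n\delta^2.\tag{2}$$
It follows by induction on $n$ from (1) and the inequality
$$\varphi(u+d)-\varphi(u)=e^u(e^d-1)\ge d+\tfrac12d^2\qquad(u,d\ge0).$$

By (2), the set $\{t:(t,s)\in I\}$ equals $[h(s),\infty)$ if $s\in X$, and $(h(s),\infty)$ otherwise. Every arc in $I$ has constant address, because $\Sigma$ is totally disconnected. So the points $(h(s),s)$ with $s\in X$ are exactly those that are an end of some arc in $I$ and an interior point of none. By the model theorem, $\dot E(f_a)$ is therefore homeomorphic to $X$ whenever $a\in F(f_a)$.

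## 3. Clopen sets have unbounded height

The following lemma can be deduced from the connectedness theorem of [1]. We prove it directly, by Erdős's method.

**Lemma 2.** *The height is unbounded on every non-empty clopen set $O\subset X$.*

*Proof.* Suppose that $h\le M$ on $O$. Every $s\in O$ satisfies $0\le T_n(M,s)\le\varphi^n(M)-2\pi|s_n|$ for $n\geq 1$, so the $n$-th entry is bounded on $O$.

Pick $s^0\in O$. For $n\ge1$, among the members of $O$ that differ from $s^{n-1}$ at most in the $n$-th entry, choose $s^n$ so that this entry has the largest modulus. Obtain $r^n$ from $s^n$ by increasing that modulus by $1$. Then $r^n\in X\setminus O$, by (a) and maximality.

Along the sequence $(s^n)$, each entry changes at most once, and its modulus does not decrease. So $s^n$ converges entrywise to an address $s$, and $h(s^n)$ increases to some $t\le M$. We have $h(s)\ge t$ by (b), and $h(s)\le t$ because $J$ is closed. Hence $s\in X$ by (b), and $s^n\to s$ in $X$.

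Let $\delta_n=h(r^n)-h(s^n)\ge0$. By the definition of $T_n$ and by (1),
$$T_n(h(r^n),s^n)=T_n(h(r^n),r^n)+2\pi=h(\sigma^nr^n)+2\pi=h(\sigma^ns^n)+2\pi.$$
Now (2) gives $\frac12n\delta_n^2\le2\pi$. So $\delta_n\to0$, and $r^n\to s$ in $X$ as well. Thus $s$ is a boundary point of the clopen set $O$, a contradiction. ∎

## 4. Avoiding countably many C-sets

**Theorem 3.** *Let $C_1,C_2,\dots$ be nowhere dense C-sets in $X$. Let $O_0\subset X$ be clopen, let $s^0\in O_0$, and let $R>h(s^0)$ be real. Then $O_0\setminus\bigcup_kC_k$ contains a point of height exactly $R$.*

*Proof.* Put $c=R-h(s^0)$ and $t_k=R-ck^{-1/3}$. Then $h(s^0)=t_1<t_2<\cdots$ and $t_k\to R$. For $k\ge1$ we choose a point $s^k$, a clopen set $O_k\subset X$ and an integer $n_k\ge k$ such that:

1. $s^k\in O_k\subset O_{k-1}\setminus C_k$;
2. $t_k<h(s^k)<t_{k+1}$;
3. the cylinder $W_k=\{r\in\Sigma:r_i=s^k_i\text{ for all }i\le n_k\}$ contains $O_k$, and $h>t_k$ on $W_k$.

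*The inductive step.* We are given $s^{k-1}\in O_{k-1}$ with $h(s^{k-1})\le t_k$. The open set
$$U=\{r\in O_{k-1}:t_k<h(r)<t_{k+1}\}$$
is non-empty. Otherwise $O_{k-1}\cap\{h\le t_k\}=O_{k-1}\cap\{h<t_{k+1}\}$ would be a non-empty clopen set of bounded height, contrary to Lemma 2. Since $C_k$ is nowhere dense, we can pick $s^k\in U\setminus C_k$.

As $h(s^k)>t_k$, there is an $m$ with $T_m(t_k,s^k)<0$. Put $n_k=\max(m,k)$. Then every $r\in W_k$ has $T_m(t_k,r)<0$, so $h>t_k$ on $W_k$. Since $C_k$ is a C-set, $s^k$ has a clopen neighbourhood $V\subset X$ disjoint from $C_k$. Set $O_k=O_{k-1}\cap V\cap W_k$.

*The limit.* For $j\ge k$ we have $s^j\in O_k\subset W_k$. Hence $s^j$ converges entrywise to an address $s\in\bigcap_kW_k$, and condition 3 gives $h(s)\ge R$. On the other hand, $s$ and $s^k$ agree in entries $0,\dots,k$. So (2), with $\delta=R-h(s^k)>R-t_{k+1}$, gives
$$T_k(R,s)=T_k(R,s^k)\ \ge\ \tfrac12k(R-t_{k+1})^2=\frac{c^2k}{2(k+1)^{2/3}}\qquad(k\ge1).$$
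The right side is positive and tends to $\infty$, and $T_0(R,s)=R>0$. Thus $(R,s)\in I$. It follows that $h(s)=R$ and $s\in X$.

By condition 2, $s^j\to s$ in $X$. Each $O_k$ is closed, so $s$ lies in every $O_k$, and therefore in no $C_k$. ∎

**Proof of Theorem 1.** By Section 2 we may work in the non-empty space $X$. Every neighbourhood of a point $s^0\in X$ contains a set $\{s\in O_0:|h(s)-h(s^0)|<\varepsilon\}$, where $\varepsilon>0$ and $O_0$ is the intersection of $X$ with a cylinder containing $s^0$. Theorem 3, with $R=h(s^0)+\varepsilon/2$, gives a point of this neighbourhood outside the given union. ∎

## 5. Supplement: Jordan curves

The curves built in [6] also yield the following result. It too has a short proof from (2).

**Theorem 4** (Lipham [6, Theorem 1.3 and Corollary 1.4]). *Let $a\in(-\infty,-1]$. Every point of $\mathbb C$ is surrounded by a Jordan curve in $F(f_a)\cup I(f_a)$, and this set is path-connected.*

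As in [6, §7], we use the planar form of the model. Identify $\Sigma$, ordered lexicographically, with the irrationals by an order-preserving homeomorphism. Then $J$ is closed in $\mathbb R^2$ [1, Theorem 3.3]. For $a\le-1$ there is a homeomorphism $\mathbb R^2\to\mathbb C$ taking $J$ onto $J(f_a)$ and $I$ onto $I(f_a)$; see [7, §9] and [1, Theorem 2.8]. So it suffices to prove the theorem for $Y=(\mathbb R^2\setminus J)\cup I$.

*Proof.* Fix an integer $m\ge1$, and put $R=m+1$ and $t_k=R-k^{-1/3}$. The set $K=\{s:(R,s)\in J\}$ is closed in $\mathbb R$. Let $A_k$ consist of those $s\in K$ that agree in entries $0,\dots,k$ with some address of height at most $t_k$. Then $A_k$ is clopen in $K$. By Urysohn's lemma there is a continuous $g_k:\mathbb R\to[t_k,R]$ equal to $R$ on $A_k$ and to $t_k$ on $K\setminus A_k$. The function $g=\inf_kg_k$ is the uniform limit of the functions $\min(g_1,\dots,g_k)$, so it is continuous. Also $m\le g\le R$.

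Suppose that $(g(s),s)\in J$, so that $s\in K$. If $s\notin A_k$, then $h(s)\le g(s)\le t_k$, which puts $s$ in $A_k$ after all. So $s$ lies in every $A_k$. Hence $g(s)=R$, and (2) gives $T_k(R,s)\ge\frac12k^{1/3}\to\infty$. This shows that $(g(y),y)\in Y$ for all $y\in\mathbb R$.

The boundary of $\{(t,y):|y|<m,\ -m<t<g(y)\}$ is a Jordan curve surrounding $(-m,m)^2$. Its three straight sides miss $J$, because on them $t$ is negative or $y$ is rational. So the curve lies in $Y$. As $m$ is arbitrary, this proves the first claim.

Finally, every point of $Y$ can be joined within $Y$ to the half-plane $\{t<0\}\subset Y$. From a point outside $J$, move horizontally to the left. From a point of $I$, move horizontally to the right until reaching a surrounding curve as above, and then follow that curve. ∎
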